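\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Prob}{Prob}

\title{Extending most of a precoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some vertices of a $k$-choosable graph with lists of size $m$ are properly precolored.
What fraction of them can keep their colors in a list coloring of the whole graph?
We show that for all $k\ge2$ and $m\ge 2k$ the answer in the worst case is
$\exp\bigl(-\Theta\bigl(\frac km\ln\bigl(3+\frac{k}{\ln m}\bigr)\bigr)\bigr)$,
and that for $m\sim ck\ln k$ it tends to $e^{-1/c}$.
For each individual graph, we also determine up to a constant factor the list size needed to keep
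nine tenths of every weighted precoloring.
\end{abstract}

\section{Introduction}

No list size guarantees that a precoloring extends. Even in a star, the leaves may use up all colors
of the center. Dvo\v{r}\'ak, Norin and Postle~\cite{dnp} therefore asked for list colorings that respect
a positive fraction of the prescribed colors, and they found such colorings in graphs that are sparse relative
to the list size. We study their question under the sole assumption that the graph is $k$-choosable.

An \emph{$m$-list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of $m$ colors.
An \emph{$L$-coloring} is a proper coloring from these lists, and $G$ is \emph{$k$-choosable} if it has one
for every $k$-list assignment. The least such $k$ is the \emph{choosability} of $G$.
As in~\cite{dnp}, a \emph{request} $r$ selects a color $r(v)\in L(v)$ for each $v$ in a set
$\dom(r)\subseteq V(G)$, and $G$ with $L$ is \emph{$\eps$-flexible} if every request agrees with some
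$L$-coloring on at least an $\eps$ fraction of its domain.
A \emph{precoloring} is a request that gives different colors to adjacent vertices.

For an $m$-choosable graph $G$, let $\eta(G,m)$ be the largest $\eta\in[0,1]$ with the following property.
For every $m$-list assignment $L$, every precoloring $r$, and all nonnegative weights $\omega$ on $\dom(r)$,
some $L$-coloring $\phi$ satisfies
$$\omega(\{v\in\dom(r):\phi(v)=r(v)\})\ge\eta\cdot\omega(\dom(r)).$$
Passing to sublists shows that $\eta(G,m)$ is nondecreasing in $m$.
Let $\eta(k,m)$ be the infimum of $\eta(G,m)$ over all $k$-choosable graphs $G$.

Most earlier results on requests assume bounded degeneracy or planarity.
It is shown in~\cite{dnp} that $d$-degenerate graphs with lists of size $d+2$ are $\eps$-flexible for some
$\eps=\eps(d)>0$. The value of $\eps$ was improved by Kaul, Mathew, Mudrock and Pelsmajer~\cite{kmmp}
and by Adak et al.~\cite{adak}. For precolorings of $d$-degenerate graphs, a random greedy coloring gives
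$\eta(G,m)\ge 1-d/(m-d)$. However, the degeneracy of a $k$-choosable graph can be exponential in $k$,
so these results need exponentially large lists in our setting.
Recently, Zhang~\cite{zhang} proved that in a $k$-choosable graph, lists of size $m\ge\max\{k,21\}^{33}$
can be partitioned into $m$ colorings, which gives $\eta(k,m)\ge1/m$ in that range.

Our main result determines the order of $\ln \eta(k,m)$ for every $m\ge2k$.

\begin{theorem}\label{t:main}
There exists an absolute constant $C$ as follows. Let $k\ge2$ and $m\ge2k$ be integers, and let
$\lambda=\ln(3+k/\ln m)$. Then
$$\exp\Bigl(-\frac{k}{m-k}\,(\lambda+2\ln\lambda+C)\Bigr)\le\eta(k,m)\le
\exp\Bigl(-\frac km\,\max\bigl\{\lambda-4,\tfrac12\bigr\}\Bigr).$$
The upper bound holds even if all weights are required to be equal.
\end{theorem}

Thus $-\ln\eta(k,m)=\Theta(k\lambda/m)$. If $m/k\to\infty$ and $\ln m=o(k)$, then the leading constants
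also agree, and
$$-\ln\eta(k,m)=(1+o(1))\,\frac km\,\ln\frac{k}{\ln m}.$$
In particular, for every fixed $c>0$,
\begin{equation}\label{e:limit}
\lim_{k\to\infty}\eta\bigl(k,\lceil ck\ln k\rceil\bigr)=e^{-1/c}.
\end{equation}

In a general request, adjacent vertices may ask for the same color.
The \emph{Hall ratio} $\rho(G)$ is the maximum of $|V(H)|/\alpha(H)$ over the nonempty subgraphs $H$ of $G$,
where $\alpha$ is the independence number. Letting all vertices of $H$ request one color shows that no list size
guarantees $\eps$-flexibility with $\eps>1/\rho(G)$. The list sizes needed to reach this bound are
studied in~\cite{kmmp}. Theorem~\ref{t:main} shows that lists of size $O(k\ln k)$ nearly reach it.

\begin{corollary}\label{c:hall}
Let $0<\delta<1$, and let $k$ be sufficiently large in terms of $\delta$. Every $k$-choosable graph $G$ with lists
of size at least $\delta^{-1}k\ln k$ is $\frac{1-\delta}{\rho(G)}$-flexible.
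\end{corollary}
\begin{proof}
The domain of a request $r$ contains an independent set of size at least $|\dom(r)|/\rho(G)$,
and the restriction of $r$ to this set is a precoloring. Apply (\ref{e:limit}) with $c=1/\delta$,
noting that $e^{-\delta}>1-\delta$.
\end{proof}

The order $k\ln k$ cannot be lowered. By Lemma~\ref{l:bipartite} below, lists of size $o(k\ln k)$ guarantee only
$o(1)$-flexibility even in $k$-choosable complete bipartite graphs, whose Hall ratio is $2$.

We derive the lower bound of Theorem~\ref{t:main} from a result on individual graphs.
For $S\subseteq V(G)$ and an integer $t\ge1$, let $T_t(S)$ be the set of vertices outside $S$
with at least $t$ neighbors in $S$, and let
$$D_t(G)=\max_{\emptyset\ne S\subseteq V(G)}\frac{|T_t(S)|}{|S|}.$$
Note that $D_t(G)$ is nonincreasing in $t$.

\begin{theorem}\label{t:each}
There exists an absolute constant $C_0$ as follows. Let $k\ge2$ and let $G$ be a $k$-choosable graph.
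\begin{itemize}
\item[\textup{(i)}] If $m\ge2k$, $z\ge1$, and $D_{\lceil m/2\rceil}(G)\le e^{kz}$, then
$$\eta(G,m)\ge\exp\Bigl(-\frac{k}{m-k}\,(z+\ln z+C_0)\Bigr).$$
\item[\textup{(ii)}] If $m\ge k$, $0<\eps\le1/8$, and $D_{2m}(G)\ge2e^{5\eps m}$, then $\eta(G,m)\le1-\eps$.
\end{itemize}
\end{theorem}

So, up to a constant factor in the list size, there are only two obstructions to keeping most of a precoloring.
One is large choosability, and the other is a set in which exponentially many vertices have many neighbors.

\begin{corollary}\label{c:each}
Let $G$ be a graph of choosability $k\ge2$, and let $\tau$ be the least positive integer such that
$D_\tau(G)\le2^\tau$. The least $m\ge k$ with $\eta(G,m)\ge9/10$ is $\Theta(k+\tau)$,
where the implied constants are absolute.
\end{corollary}
\begin{proof}
If $\eta(G,m)\ge9/10$, then Theorem~\ref{t:each}(ii) with $\eps=1/8$ gives $D_{2m}(G)<2e^{5m/8}\le2^{2m}$.
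Hence $m\ge\tau/2$. Conversely, if $m\ge2(k+\tau)$, then Theorem~\ref{t:each}(i) applies with $z=1+\tau/k$
and gives $\eta(G,m)\ge\exp(-O((k+\tau)/m))$.
\end{proof}

Our last consequence concerns the conjecture of Cambie, Cames van Batenburg, Davies and Kang~\cite{ccdk}
that in a $k$-choosable graph, lists of size $O(k)$ can be partitioned into colorings.
Its fractional version~\cite{ccdk2} asks for a random $L$-coloring that is uniform at every vertex.
We obtain such a coloring at the cost of a logarithmic factor.

\begin{corollary}\label{c:uniform}
There exists an absolute constant $C_1$ as follows. Let $k\ge 2$, let $G$ be $k$-choosable, and let $L$ be an
$m$-list assignment with $m\ge C_1k\ln k$. Then there is a random $L$-coloring $\phi$ with
$\Prob[\phi(v)=c]=1/m$ for all $v\in V(G)$ and $c\in L(v)$.
\end{corollary}

Section~\ref{s:reserve} contains the proof of Theorem~\ref{t:each}(i). In Section~\ref{s:density} we bound
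$D_t(G)$ in terms of the choosability and deduce the lower bound of Theorem~\ref{t:main}.
The upper bounds of both theorems are in Section~\ref{s:examples}, and Corollary~\ref{c:uniform} is proved in
Section~\ref{s:uniform}.

\section{Open problems}

Our results leave the leading constant undetermined when $m$ is linear in $k$.
For a fixed integer $c\ge2$, Theorem~\ref{t:main} gives
$$k^{-1/(c-1)-o(1)}\le\eta(k,ck)\le k^{-1/c+o(1)}.$$
The gap arises because our proof leaves $k$ colors available at every vertex,
whereas in our examples one available color is enough.

\begin{problem}
Is $\eta(k,ck)=k^{-1/c+o(1)}$ for every fixed integer $c\ge2$?
\end{problem}

We do not settle the conjecture of~\cite{ccdk}. Corollary~\ref{c:uniform} gives no control over the number
of colorings in the distribution, and we have not been able to prove its integral version.

\begin{problem}
Is there a function $f(k)=k^{1+o(1)}$ such that in every $k$-choosable graph, every $f(k)$-list assignment
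can be partitioned into $f(k)$ colorings?
\end{problem}

\section{Reserving colors}\label{s:reserve}

We use one external result. Alon~\cite{alon00} proved that a graph of minimum degree $d$ has choosability
at least $(\frac12-o(1))\log_2d$. Applying this to all subgraphs gives the following form.

\begin{theorem}[Alon~\cite{alon00}]\label{t:alon}
There exists an absolute constant $A\ge1$ such that every $k$-choosable graph $H$ has at most $A^k|V(H)|$ edges.
\end{theorem}

Following the treatment of graphs of bounded average degree in~\cite{dnp}, we color the graph from sublists and then
restore the prescribed colors wherever possible. Since the degrees may be large, the sublists must be correlated,
and we obtain them from one random subset of the whole palette. (A random ordering of the palette serves
a similar purpose in~\cite{adak}.) A vertex whose list has too few colors in this subset uses a fallback
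sublist instead. The next lemma bounds the total cost of all fallback sublists.

\begin{lemma}\label{l:fallback}
Let $G$ be $k$-choosable, let $m\ge2k$, and let $t=\lceil m/2\rceil$. Let $L$ be an $m$-list assignment, and let $r$
be a request with domain $X$ and nonnegative weights $\omega$. Then there are sets $K(v)\subseteq L(v)$ of size $k$
such that
$$\sum_{v\in V(G)}\omega\bigl(\{x\in N(v)\cap X:r(x)\in K(v)\}\bigr)\le\frac{4k}{m}\,A^k\,(1+D_t(G))\,\omega(X).$$
\end{lemma}
\begin{proof}
Consider a vertex $v$, and order $N(v)\cap X$ by nonincreasing weight. Call the first $t-1$ vertices in this order
\emph{heavy} (all of them if there are fewer), and let $\ell(v)$ be the total weight of the others.
The \emph{price} of a color $c\in L(v)$ is the total weight of the neighbors of $v$ that request $c$.
At least $m-t+1>m/2\ge k$ colors of $L(v)$ are requested by no heavy neighbor, and their prices sum to at most $\ell(v)$.
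Let $K(v)$ consist of the $k$ cheapest of these colors. Its total price is at most $\frac{2k}{m}\ell(v)$.

It remains to bound $\sum_v\ell(v)$. For $\theta\ge0$, let $S_\theta=\{x\in X:\omega(x)>\theta\}$. Then
$$\ell(v)=\int_0^\infty\max\bigl\{0,\,|N(v)\cap S_\theta|-t+1\bigr\}\,d\theta .$$
For fixed $\theta$, the integrand vanishes unless $v$ belongs to the graph
$H_\theta=G[S_\theta\cup T_t(S_\theta)]$, and in that case it is at most the degree of $v$ in $H_\theta$.
The graph $H_\theta$ is $k$-choosable and has at most $(1+D_t(G))|S_\theta|$ vertices. By Theorem~\ref{t:alon},
$$\sum_{v\in V(G)}\ell(v)\le\int_0^\infty2|E(H_\theta)|\,d\theta
\le2A^k(1+D_t(G))\int_0^\infty|S_\theta|\,d\theta .$$
The last integral equals $\omega(X)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:each}\textup{(i)}]
Fix an absolute constant $c_0\ge0$ with $c_0-\ln(2+c_0)\ge\ln(16eA)$, and let $y=z+\ln z+c_0$.
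Since $1\le y\le(2+c_0)z$, we have $y-\ln y\ge z+\ln(16eA)$. Equivalently,
\begin{equation}\label{e:y}
2ey\,e^{-y}\le\frac{1}{8Ae^z}.
\end{equation}
Let $p=\exp(-ky/(m-k))$.

Let $L$ be an $m$-list assignment, and let $r$ be a precoloring with domain $X$ and weights $\omega$.
Take the sets $K(v)$ from Lemma~\ref{l:fallback}. \emph{Reserve} each color independently with probability $1-p$.
A vertex $v$ is \emph{poor} if $L(v)$ contains fewer than $k$ reserved colors. If $v$ is poor, let $L'(v)=K(v)$.
Otherwise, let $L'(v)$ consist of any $k$ reserved colors of $L(v)$.

Let $Z$ be the set of vertices $x\in X$ such that $r(x)\notin L'(v)$ for every neighbor $v$ of $x$.
As $G$ is $k$-choosable, it has an $L'$-coloring. Change the color of each $x\in Z$ to $r(x)$.
Edges with one end in $Z$ are properly colored by the definition of $Z$, and edges with both ends in $Z$
are properly colored because $r$ is a precoloring. Hence we obtain an $L$-coloring that agrees with $r$ on $Z$,
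and it suffices to bound the expectation of $\omega(Z)$ from below.

We have $m(1-p)\le mky/(m-k)\le2ky$, and $p^{m-j}\le p\,e^{-ky}$ for $j\le k-1$.
By (\ref{e:y}), the probability that a given vertex is poor is therefore
\begin{align*}
\sum_{j=0}^{k-1}\binom mj(1-p)^jp^{m-j}
&\le p\,e^{-ky}\sum_{j=0}^{k-1}\frac{(2ky)^j}{j!}\\
&\le p\,e^{-ky}(2y)^ke^k\le\frac{p}{8A^ke^{kz}}.
\end{align*}
A vertex $x\in X$ belongs to $Z$ whenever $r(x)$ is not reserved and no poor neighbor $v$ of $x$ has
$r(x)\in K(v)$. Using Lemma~\ref{l:fallback} and $1+D_{\lceil m/2\rceil}(G)\le2e^{kz}$, we conclude that
$$\operatorname{E}[\omega(Z)]\ge p\,\omega(X)-\frac{p}{8A^ke^{kz}}\cdot\frac{8k}{m}A^ke^{kz}\,\omega(X)
=p\Bigl(1-\frac km\Bigr)\omega(X).$$
Finally, $1-k/m\ge\exp(-k/(m-k))$, so the claim holds with $C_0=c_0+1$.
\end{proof}

\section{Vertices with many neighbors in a set}\label{s:density}

We bound $D_t(G)$ by Alon's method of random lists~\cite{alon93,alon00}, whose counting step is as follows.

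\begin{lemma}\label{l:count}
Let $G$ be $k$-choosable, let $S$ and $T$ be disjoint sets of vertices, and let each vertex of $S$ have a list of size $k$.
Suppose that each $v\in T$ has a family $\mathcal P_v$ of at most $M$ sets of $k$ colors with the following property:
for every choice of colors from the lists on $S$, some member of $\mathcal P_v$ consists entirely of colors chosen
on $N(v)\cap S$. Then $|T|\le M|S|\ln k$.
\end{lemma}
\begin{proof}
Independently give each $v\in T$ a uniformly random list from $\mathcal P_v$. A fixed choice of colors on $S$
leaves an available color at every vertex of $T$ with probability at most $(1-1/M)^{|T|}$.
There are $k^{|S|}$ choices, and $G[S\cup T]$ is colorable for every outcome. Hence $k^{|S|}e^{-|T|/M}\ge1$.
\end{proof}

Part (i) of the next lemma is due to Zhang~\cite[Claim~3.1]{zhang}, and we include its short proof.
Part (ii) improves it for large $t$. It is close in spirit to the reduction of Alon, Cambie and Kang~\cite{ack}
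from unbalanced bipartite graphs to complete bipartite graphs.

\begin{lemma}\label{l:density}
Let $k\ge2$ and let $G$ be $k$-choosable.
\begin{itemize}
\item[\textup{(i)}] $D_k(G)\le k^k\ln k$.
\item[\textup{(ii)}] If $a$ is an integer with $1\le a\le k$, and $t\ge k^216^a$, then $D_t(G)\le(44k/a)^k$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a nonempty set $S\subseteq V(G)$. For (i), give the vertices of $S$ pairwise disjoint lists of size $k$.
For $v\in T_k(S)$, select $k$ neighbors in $S$, and let $\mathcal P_v$ consist of the $k^k$ sets formed by taking one
color from the list of each of them. Now apply Lemma~\ref{l:count}.

For (ii), let $b=\lceil k/a\rceil$. Take a palette consisting of $b$ disjoint blocks, each divided into $2a$ groups
of $b$ colors. Its size is $N=2ab^2\le8k^2/a$. For every block and every choice of $a$ of its groups,
fix a set of $k$ colors in the union of these groups. This is possible since $ab\ge k$.
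Let $\mathcal F$ be the resulting family, and let $F=|\mathcal F|\le k4^a$.
A set of colors that intersects every member of $\mathcal F$ misses fewer than $a$ groups of each block,
and so it has at least $ab\ge k$ elements.

Independently give each vertex of $S$ a uniformly random list from $\mathcal F$. Call $v\in T_t(S)$ \emph{good} if every
member of $\mathcal F$ is the list of some neighbor of $v$ in $S$. Since $t\ge F^2$, a vertex fails to be good with
probability at most $Fe^{-t/F}\le Fe^{-F}<1/2$. Fix lists for which at least half of $T_t(S)$ is good.

Every choice of colors on $S$ now puts at least $k$ distinct colors on the neighborhood of each good vertex.
Thus Lemma~\ref{l:count} applies to the good vertices, with $\mathcal P_v$ the family of all $k$-subsets of the palette.
It gives
$$\frac{|T_t(S)|}{|S|}\le2\binom Nk\ln k\le2^k\Bigl(\frac{8ek}{a}\Bigr)^k\le\Bigl(\frac{44k}{a}\Bigr)^k,$$
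as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
Let $G$ be $k$-choosable, let $t=\lceil m/2\rceil$, and let $z=\lambda+\ln\lambda+6$. Note that $\lambda>1$.
We claim that $D_t(G)\le e^{kz}$.

Suppose first that $m\ge2^{10}k^4$, and let $a=\min\{k,\lceil(\ln m)/6\rceil\}$. Then
$k^216^a\le16k^2\sqrt m\le m/2\le t$. Moreover, $k/a\le\max\{1,6k/\ln m\}\le6e^\lambda$.
By Lemma~\ref{l:density}(ii), $D_t(G)\le(264e^\lambda)^k\le e^{kz}$.

Suppose now that $m<2^{10}k^4\le k^{14}$. Then $e^\lambda\ge k/(14\ln k)\ge\sqrt k/14$, and hence
$\ln k\le2\lambda+2\ln14\le8\lambda$. It follows that $k\le14e^\lambda\ln k\le112\lambda e^\lambda$.
Since $t\ge k$, Lemma~\ref{l:density}(i) gives $D_t(G)\le(2k)^k\le(224\lambda e^\lambda)^k\le e^{kz}$.

This proves the claim. As $z\le8\lambda$, we have $z+\ln z\le\lambda+2\ln\lambda+9$,
and Theorem~\ref{t:each}(i) yields the bound with $C=C_0+9$.
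\end{proof}

\section{Precolorings that extend poorly}\label{s:examples}

In this section, the precolored vertices receive pairwise distinct colors, and we identify each such vertex with
its color. Its list consists of this color and any $m-1$ others.
The choosability estimate in the next lemma uses the standard random splitting of the palette,
which underlies the connection with Property~B found by Erd\H{o}s, Rubin and Taylor~\cite{ert}.

\begin{lemma}\label{l:bipartite}
Let $k\ge2$ and $m\ge2k$ satisfy $k\ge8\ln m$, and let $\lambda=\ln(3+k/\ln m)$. There is a $k$-choosable complete
bipartite graph with an $m$-list assignment $L$ and a precoloring $r$ of one side, such that every $L$-coloring
agrees with $r$ on at most an $\exp(-k(\lambda-4)/m)$ fraction of $\dom(r)$.
\end{lemma}
\begin{proof}
Let $\gamma=(4\ln m)/k$, so that $1/k\le\gamma\le1/2$. Let $s=m^3$ and
$n=\lfloor\gamma^{-k}/2\rfloor\ge\gamma^{-k}/4$. Let $G$ be the complete bipartite graph with sides $S$ and $T$
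of sizes $s$ and $n$, respectively.

Given a $k$-list assignment, allot each color independently to $S$ with probability $\gamma$, and to $T$ otherwise.
The expected number of vertices whose list has no color allotted to their side is
$s(1-\gamma)^k+n\gamma^k\le1/m+1/2<1$. Hence $G$ is $k$-choosable.

Precolor $S$, and independently give each vertex of $T$ a uniformly random $m$-subset of $S$ as its list.
Let $q=(s/n)^{1/m}$. If $Z\subseteq S$ and $|Z|\ge qs+m$, then a random list lies in $Z$ with probability
at least $((|Z|-m)/s)^m\ge s/n$. So the probability that none of the $n$ lists lies in $Z$ is at most $e^{-s}$.
There are at most $2^s$ sets $Z$, and thus we can fix the lists so that every such $Z$ contains one of them.

An $L$-coloring cannot agree with $r$ on a set that contains the list of a vertex of $T$.
The fraction of $S$ on which it agrees with $r$ is therefore less than $q+m^{-2}$.
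Since $q\ge\gamma^{k/m}\ge k^{-1/2}\ge1/m$, this is at most
$$q\Bigl(1+\frac1m\Bigr)\le\exp\Bigl(-\frac{\ln n-\ln s-1}{m}\Bigr).$$
Finally, $k\ge8\ln m$ and $m\ge4$ imply $\ln4+3\ln m+1\le k$ and $\ln(k/\ln m)\ge\lambda-1$. Consequently,
$$\ln n-\ln s-1\ge k\ln\frac{k}{4\ln m}-\ln4-3\ln m-1\ge k(\lambda-2-\ln4)\ge k(\lambda-4),$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Join a clique on $k-1$ vertices completely to an independent set $S$ of $m$ precolored vertices,
and give each vertex of the clique the list $S$. This graph is $(k-1)$-degenerate and hence $k$-choosable.
Every coloring from the lists changes the colors of at least $k-1$ vertices of $S$, and so
$$\eta(k,m)\le1-\frac{k-1}{m}\le\exp\Bigl(-\frac{k}{2m}\Bigr).$$
This suffices unless $\lambda>4$. In that case $k\ge8\ln m$, and Lemma~\ref{l:bipartite} applies.
\end{proof}

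A similar choice of lists works in any graph for which $D_{2m}(G)$ is large, provided that we weight the
precolored vertices by their degrees.

\begin{proof}[Proof of Theorem~\ref{t:each}\textup{(ii)}]
Take a nonempty set $S$ such that $T=T_{2m}(S)$ has size at least $2e^{5\eps m}|S|$.
For each $v\in T$, fix a set $N_v$ of exactly $2m$ neighbors in $S$. Precolor $S$, and let $\omega(x)$ be the number
of vertices $v\in T$ with $x\in N_v$. Then $\omega(S)=2m|T|$. Independently give each $v\in T$ a uniformly random
$m$-subset of $N_v$ as its list. The lists outside $S\cup T$ are arbitrary.

Consider $Z\subseteq S$ with $\omega(Z)\ge(1-\eps)\omega(S)$. Then $\sum_{v\in T}|N_v\setminus Z|\le2\eps m|T|$,
so at least half of the vertices $v\in T$ satisfy $|N_v\setminus Z|\le4\eps m\le m/2$.
For such a vertex, writing $j=|N_v\setminus Z|$, we have
$$\Prob[L(v)\subseteq Z]=\prod_{i=0}^{j-1}\frac{m-i}{2m-i}\ge3^{-4\eps m}\ge e^{-5\eps m}.$$
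Hence the probability that no $v\in T$ has $L(v)\subseteq Z$ is at most
$\exp(-e^{-5\eps m}|T|/2)\le e^{-|S|}$. By a union bound over at most $2^{|S|}$ sets, we can fix the lists so that
every such $Z$ contains the list of some $v\in T$. No $L$-coloring agrees with the precoloring on $Z$,
since it would leave no color for $v$.
\end{proof}

\section{Uniform distributions}\label{s:uniform}

\begin{proof}[Proof of Corollary~\ref{c:uniform}]
Let $m'=\lfloor m/3\rfloor$. The parameter $\lambda$ in Theorem~\ref{t:main} is always at most $\ln(3+k)$.
So we can choose $C_1$ large enough that $m'\ge2k$ and $\eta(k,m')\ge e/3$.

We must show that the vector with all entries $1/m$, indexed by the pairs $(v,c)$ with $c\in L(v)$, lies in the convex
hull of the indicator vectors of $L$-colorings. By the separating hyperplane theorem, it suffices to find,
for every real function $w$ on these pairs, an $L$-coloring $\phi$ such that
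\begin{equation}\label{e:mean}
\sum_{v\in V(G)}w(v,\phi(v))\ge\frac1m\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c).
\end{equation}
Let $L'(v)$ consist of $m'$ colors of $L(v)$ with the largest values of $w(v,\cdot)$.
Adding a constant to $w(v,\cdot)$ changes both sides of (\ref{e:mean}) by the same amount.
We can therefore assume that $w(v,\cdot)$ is nonnegative on $L'(v)$ and nonpositive on $L(v)\setminus L'(v)$.
The right side of (\ref{e:mean}) is then at most $W/m$, where $W=\sum_v\sum_{c\in L'(v)}w(v,c)$.

Fix a proper coloring $\psi:V(G)\to\{1,\ldots,k\}$. Give each color $c$ an independent uniformly random label
$h(c)\in\{1,\ldots,m'\}$. Set $r(v)=c$ if $c$ is the only color of $L'(v)$ with label $\psi(v)$,
and leave $r(v)$ undefined if there is no such color. Since $\psi$ is proper, $r$ is a precoloring.
For every $c\in L'(v)$,
$$\Prob[r(v)=c]=\frac1{m'}\Bigl(1-\frac1{m'}\Bigr)^{m'-1}\ge\frac1{em'}.$$
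Hence we can fix $r$ so that the weights $\omega(v)=w(v,r(v))$ sum to at least $W/(em')$.
As $\eta(k,m')\ge e/3$, some $L'$-coloring $\phi$ agrees with $r$ on a set of weight at least $W/(3m')\ge W/m$.
All other terms on the left side of (\ref{e:mean}) are nonnegative, and thus (\ref{e:mean}) holds.
\end{proof}

\end{document}
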